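\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,wasysym}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\qee}{\hfill$\fullmoon$}

\title{Cancelling Corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Salo's theorem on totally extremally permutive (TEP) subshifts: legal patterns on convex sets extend to configurations, and one measure is uniform on all convex sets at once. We write the measure down as a Riesz product and expand it. All but finitely many terms cancel at a corner, and the theorem is read off from what remains, with no induction and no ordering of cells. The formula does not mention the convex sets. Hence the measure does not depend on them, and it is shift-invariant even when they are not.
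\end{abstract}

\section{Introduction}

A subshift of finite type (SFT) is specified by local constraints, but its global behaviour is usually out of reach. Already on $\Z^2$, no algorithm tells whether the constraints can be satisfied \cite{Be66}. This makes it worthwhile to look for conditions under which local information suffices. The classical condition is algebraic: a group shift on $\Z^d$, such as Ledrappier's example \cite{Le78}, has a decidable language \cite{KiSc88} and carries a Haar measure.

Salo \cite{Sa22} found a combinatorial condition with similar consequences. An SFT is \emph{totally extremally permutive (TEP)} if a corner of its defining shape can always be filled in the same number of ways, whatever the other cells contain. In this paper we give a simpler proof of the main theorem of \cite{Sa22}. Here is its basic case.

\begin{theorem}
\label{thm:Intro}
Let $S$ be a nonempty finite subset of a countable group $G$, and let $A$ be an alphabet. Let $X \subset A^G$ be the SFT with allowed patterns $\T \subset A^S$, where the restriction map $\T \to A^{S \setminus \{s\}}$ is bijective for each $s \in S$. Equip $G$ with an $S^{-1}S$-midpointed convex geometry. Then
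\begin{itemize}
\item a pattern with convex domain occurs in $X$ exactly when it is locally legal, and
\item there is a shift-invariant measure on $X$ whose marginal on each convex set $C$ is uniform on $X|_C$.
\end{itemize}
\end{theorem}

This is \cite[Theorem~1]{Sa22}, without its assumption that the geometry is translation-invariant. The general form, \cite[Theorems~19 and~20]{Sa22}, allows $k$ fillings of a corner and a weaker notion of convexity, and has an algorithmic part. All of this is covered by Theorems~\ref{thm:Main} and~\ref{thm:Computable} below.

The proof in \cite{Sa22} builds configurations one cell at a time. It constructs chains of convex sets, called anti-shellings, and counts the extensions of a pattern at each step of a chain. It then passes to a limit to obtain a configuration, and iterates the count to show that the uniform distributions on convex sets are consistent. To our knowledge, later work either quotes this result \cite{SaSc24} or takes the one-cell extension property as the definition of a larger class of subshifts \cite{Sa24,Sa25}.

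We start from the measure instead. Let $1+\varphi_g$ be the indicator function of the constraint at $g$, scaled to have mean one for the uniform Bernoulli measure $\lambda$. The measure we want is formally
\[ \prod_{g \in G} (1+\varphi_g) \, d\lambda \;=\; \sum_{F \text{ finite}} \; \prod_{g \in F} \varphi_g \, d\lambda, \]
and we take the right side as its definition. Integrate it over a cylinder with convex domain $C$. If some translate $gS$ with $g \in F$ leaves $C$, then one of these translates has a corner outside $C$ which the others miss, and averaging over that cell kills the term. The remaining terms add up to the product of the constraints inside $C$. This is the whole argument. Consistency of the marginals is automatic, and a legal pattern extends because its cylinder has positive measure.

The formula also gives more. In \cite{Sa22} the measure is shown to be invariant when the convex sets are, and the possibility that it depends on them is left open. We find that it is always invariant and never depends on them. We are not aware of an earlier proof of these two facts.

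The tools are old. Defining a measure by a product whose expansion has only finitely many terms relevant to each test function is the method of Riesz products \cite{Ri18,HeZu66}. For parity constraints the same expansion is the high-temperature expansion of plaquette spin models, see for example \cite{JaGa05}. The first step of our one lemma is a form of the Krein--Milman property of convex geometries \cite{EdJa85}. Its midpoint computation is the one in \cite[Lemma~14]{Sa22}, and goes back to Bowditch's proof that diffuse groups have unique products \cite{Bo00}. Our contribution is to see that this expansion proves the TEP theorem. The proof assumes no result from these papers.

\section{Definitions}

Throughout, $G$ is a countable group, $A$ is a nonempty finite set, and $\Subset$ means ``is a finite subset of''. We fix $\emptyset \neq S \Subset G$ and $\T \subset A^S$. The group acts on $A^G$ by $(gx)_h = x_{g^{-1}h}$. For $C \subset G$ put
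\[ I(C) = \{g \in G \;|\; gS \subset C\}. \]
For any $s \in S$ we have $I(C) \subset Cs^{-1}$, so $|I(C)| \leq |C|$.

A \emph{pattern} $P \in A^C$ is \emph{(locally) legal} if $s \mapsto P_{gs}$ belongs to $\T$ for every $g \in I(C)$. The legal elements of $A^G$ form the SFT $X$. The \emph{cylinder} of $P$ is $[P] = \{x \in A^G \;|\; x|_C = P\}$, and $P$ \emph{occurs in $X$} if $[P]$ meets $X$. The \emph{language} of $X$ consists of the finite patterns that occur in it.

Measures are Borel probability measures, and $\lambda$ is the uniform product measure on $A^G$. We use one standard fact: a nonnegative finitely additive function of total mass one on the clopen subsets of $A^G$ extends uniquely to a measure. (By compactness it is countably additive on this algebra, so Carath\'eodory's theorem applies.)

As in \cite{Sa22}, $G$ has \emph{decidable word problem} if its elements are coded by a decidable set of words on which multiplication and inversion are computable. A measure can be \emph{perfectly sampled} if an algorithm reading fair random bits prints, cell by cell, a configuration with exactly that distribution.

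\section{Convexity}

We recall the notions of convexity from \cite{Sa22}. Let $\C$ be a family of finite subsets of $G$, whose members we call \emph{convex}. An element $a$ of $B \Subset G$ is a \emph{lax corner} of $B$ if some convex set contains $B \setminus \{a\}$ but not $a$.

\begin{definition}
Suppose that $\emptyset$ is convex and that every finite set lies in a convex set.
\begin{itemize}
\item $\C$ is a \emph{convexoid} if for all convex $M \subsetneq D$ there is $a \in D \setminus M$ with $M \cup \{a\}$ convex. It has \emph{$S$-UCP} (unique corner positioning) if for each lax corner $a$ of a convex set $D$, at most one $g \in G$ satisfies $a \in gS \subset D$.
\item $\C$ is a \emph{convex geometry} if it is the family of closed sets of a closure operator $\tau$ on the finite subsets of $G$, and \emph{anti-exchange} holds: if $M$ is convex, $a, b \notin M$, $a \in \tau(M \cup \{b\})$ and $b \in \tau(M \cup \{a\})$, then $a = b$. It is \emph{$S^{-1}S$-midpointed} if, for all $a \in G$ and $h \in S^{-1}S$, a convex set containing $ah$ and $ah^{-1}$ contains $a$.
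\end{itemize}
We call $\C$ \emph{admissible} if it is an $S$-UCP convexoid or an $S^{-1}S$-midpointed convex geometry.
\end{definition}

The second kind of family is in fact a special case of the first \cite[Lemmas~9 and~14]{Sa22}, but it is quicker to treat both directly. For the usual convex subsets of $\Z^d$, the cell in the following lemma is just a vertex of the convex hull of $F+S$ that lies outside $C$.

\begin{lemma}
\label{lem:Corner}
Let $\C$ be admissible, let $C \in \C$, and let $F \Subset G$ satisfy $FS \not\subset C$. Then some $a \notin C$ lies in $gS$ for exactly one $g \in F$, and is a lax corner of this $gS$.
\end{lemma}

\begin{proof}
Fix a convex $D \supset C \cup FS$. Among the convex sets $M$ with $C \subset M \subset D$ and $FS \not\subset M$, choose a maximal one, and pick $a \in FS \setminus M$. It suffices to show that $FS \setminus M = \{a\}$ and that at most one $g \in F$ has $a \in gS$, since $M$ then witnesses that $a$ is a lax corner of $gS$.

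In a convexoid, we can add one element of $D$ to $M$ and stay convex. By maximality the new set contains $FS$, so it is $M \cup \{a\}$. As $a$ is a lax corner of this set, $S$-UCP gives the uniqueness of $g$.

In a convex geometry, maximality gives $FS \subset \tau(M \cup \{b\})$ for every $b \in FS \setminus M$, so $FS \setminus M = \{a\}$ by anti-exchange. Suppose $a = gs = g's'$ with $g \neq g'$ in $F$ and $s, s' \in S$, and put $h = s^{-1}s' \neq 1_G$. Then $ah = gs'$ and $ah^{-1} = g's$ lie in $FS \setminus \{a\} \subset M$, while $a \notin M$. This contradicts midpointedness.
\end{proof}

\section{TEP}

\begin{definition}[\cite{Sa22}]
Let $k \geq 1$. The family $\T$ is \emph{$k$-TEP} (for $\C$) if the following holds whenever $g \in G$, $s \in S$ and $gs$ is a lax corner of $gS$: each pattern on $S \setminus \{s\}$ has exactly $k$ extensions in $\T$.
\end{definition}

The family in Theorem~\ref{thm:Intro} is $1$-TEP for any $\C$, so that theorem is a special case of the next one.

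\subsection{Language and measure}

\begin{theorem}
\label{thm:Main}
Let $\C$ be admissible and let $\T$ be $k$-TEP. Then
\begin{itemize}
\item for every $C \in \C$, $X|_C$ is the set of legal patterns on $C$,
\item there is a unique measure $\mu$ on $X$ whose marginal on every $C \in \C$ is uniform on $X|_C$, and
\item $\mu$ is shift-invariant.
\end{itemize}
\end{theorem}

\begin{proof}
For $g \in G$ and $F \Subset G$, define functions on $A^G$ by
\[ \varphi_g(x) = \frac{|A|}{k} \, \one_{\T}\big((g^{-1}x)|_S\big) - 1, \qquad \varphi_F = \prod_{g \in F} \varphi_g, \]
with $\varphi_\emptyset = 1$. Note that $\varphi_g$ depends only on $x|_{gS}$. For clopen $U \subset A^G$, set
\begin{equation}
\label{eq:Def}
\mu(U) = \sum_{F \Subset G} \int_U \varphi_F \, d\lambda.
\end{equation}

To evaluate this sum, take any convex $C$ such that $\one_U$ depends only on $x|_C$. (One exists because every finite set lies in a convex set.) If $FS \not\subset C$, take $a$ and $g$ from Lemma~\ref{lem:Corner}. The only factor of $\one_U \varphi_F$ that can depend on $x_a$ is $\varphi_g$. Since $a$ is a lax corner of $gS$, the average of $\varphi_g$ over $x_a$, with all other symbols fixed, is $\frac{|A|}{k} \cdot \frac{k}{|A|} - 1 = 0$. So the term of $F$ vanishes. This leaves the finitely many $F \subset I(C)$, and therefore
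\begin{equation}
\label{eq:Value}
\mu(U) = \int_U \prod_{g \in I(C)} (1+\varphi_g) \, d\lambda = \Big(\frac{|A|}{k}\Big)^{|I(C)|} \lambda\big(\{x \in U \;|\; x|_C \text{ is legal}\}\big).
\end{equation}

The function $\mu$ is finitely additive by \eqref{eq:Def} and nonnegative by \eqref{eq:Value}, and taking $C = \emptyset$ gives $\mu(A^G) = 1$. So it extends to a measure. By \eqref{eq:Value}, the legal patterns on a convex set all have the same positive probability, and the others have probability zero. Each of the countably many translates of $S$ lies in a convex set, so $\mu(X) = 1$. Hence every legal pattern on a convex set occurs in $X$, and the converse is trivial. This proves the first two items; uniqueness holds because the convex marginals determine the measure of every clopen set.

Finally, $\lambda$ is invariant and $\varphi_{hF}(hx) = \varphi_F(x)$ for $h \in G$. Thus replacing $U$ by $hU$ only permutes the terms of \eqref{eq:Def}, and $\mu$ is invariant.
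\end{proof}

\begin{corollary}
The measure $\mu$ is the same for all admissible families for which $\T$ is $k$-TEP.
\end{corollary}

\begin{proof}
The family $\C$ does not appear in \eqref{eq:Def}.
\end{proof}

\begin{example}
Take $G = \Z^2$, $A = \{\pm 1\}$ and $S = \{(0,0), (1,0), (0,1)\}$, and allow the patterns with product $1$. This is Ledrappier's subshift. Here $\varphi_g(x) = \prod_{s \in S} x_{g+s}$, the $\varphi_F$ are the characters of $A^G$ that are trivial on $X$, and \eqref{eq:Def} is the Fourier series of the Haar measure of $X$. \qee
\end{example}

\begin{example}
In \cite[Section~5.6]{Sa22}, midpointed convex geometries for each finite set are constructed on the nonamenable group $\Z \wr F_2$, with no guarantee of translation invariance. Theorem~\ref{thm:Main} shows that the corresponding TEP subshifts nevertheless have invariant measures of full support. \qee
\end{example}

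\subsection{Computability and counting}

\begin{theorem}
\label{thm:Computable}
In the situation of Theorem~\ref{thm:Main}, suppose that $G$ has decidable word problem and $\C$ is recursively enumerable. Then, uniformly in $\T$, the language of $X$ is decidable, the measure of a cylinder is a rational number that can be computed exactly, and $\mu$ can be perfectly sampled.
\end{theorem}

\begin{proof}
Given a finite pattern $P$, enumerate $\C$ until a set $C$ containing the domain of $P$ appears. Compute $I(C) \subset Cs^{-1}$ and list the legal patterns on $C$. By Theorem~\ref{thm:Main}, $\mu([P])$ is the proportion of them that extend $P$, and $P$ occurs in $X$ exactly when this proportion is positive.

To sample, run through $G$ in any computable order and draw each symbol from its conditional distribution given the earlier ones. These distributions are rational and computable, so rejection sampling realizes them exactly from fair bits.
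\end{proof}

The number of convex patterns is computed in \cite[Theorem~26]{Sa22} by following an anti-shelling. Our formula gives it directly.

\begin{corollary}
In the situation of Theorem~\ref{thm:Main}, every $C \in \C$ satisfies
\[ \big| X|_C \big| = |A|^{|C|-|I(C)|} \, k^{|I(C)|}. \]
\end{corollary}

\begin{proof}
By \eqref{eq:Value}, each element of $X|_C$ has probability $(|A|/k)^{|I(C)|} |A|^{-|C|}$, and these probabilities add up to one.
\end{proof}

\begin{example}
On the free group $F_2$, let $S$ and $C$ be the balls of radius $1$ and $4$. The set $C$ is convex in the midpointed geometry of \cite[Section~5.2]{Sa22}, and $I(C)$ is the ball of radius $3$. For $k = 1$ we get $|A|^{161-53} = |A|^{108}$ patterns, the number found there by ordering the cells. \qee
\end{example}

\end{document}
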